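\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lw}{L^{\infty}_{w\text{-}*}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{A short derivation of the rigorous macroscopic limits for signal-triggered cell migration in fibrous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
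Zhigun and Surulescu established the parabolic and hyperbolic limits of a kinetic transport equation for cells that follow tissue fibres and are accelerated by a signal. Both the cell and the fibre distribution may be singular measures. We give a simpler, self-contained proof of their two theorems. It rests on one identity, obtained by testing the equation with a monomial in the velocity. Taken over all degrees, this identity determines the velocity profile of the limit. Its cases of degree zero and one give the macroscopic equations.
\end{abstract}

\section{Introduction}
\subsection{Biological motivation and modelling aspects}
A cell moving through tissue tends to follow the surrounding fibres, and it also reacts to gradients of chemicals and of tissue density. Kinetic transport equations (KTEs) describe these effects through the distribution of cells over position and velocity. Hillen \cite{Hillen} modelled guidance by fibres with a turning operator, and forces due to external signals were included in \cite{CHP,DKSS}. Rescaling time and space then leads to drift or diffusion equations for the cell density alone. Since fibres can be perfectly aligned, it is natural to study this passage for measures.

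\subsection{Mathematical aspects}
For measure-valued solutions, Hillen, Hinow and Wang \cite{HHW} proved the parabolic limit when the fibre distribution is constant and there is no force. Zhigun and Surulescu \cite[Theorems 4.9 and 4.11]{ZS} obtained the parabolic and the hyperbolic limit for a space-dependent fibre distribution and a force made up of friction and taxis. Their approach was later applied formally to cell-cell adhesion \cite{ZR}. We are not aware of another proof of their theorems.

Besides weak-$*$ compactness, the proof in \cite{ZS} has three components:
\begin{enumerate}
\item the stationary equation in the velocity variable is solved along characteristics;
\item this solution is shown to be unique among measures, by solving an adjoint equation, confining the difference of two solutions to $v=0$, and excluding a Dirac mass there;
\item an equation of second order in time, linking the moments of orders zero and two, is derived in weak form and passed to the limit.
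\end{enumerate}
We need none of the three. Monomials in the velocity are eigenfunctions of the friction operator, and the distribution of velocities after a turn does not depend on the velocity before it. Consequently, the weak formulation gives \emph{every} velocity moment of the solution in terms of its density, up to an error of order $\ve$. On a bounded velocity set, moments determine the measure, so the limit profile follows at once. The same identity in degrees zero and one gives both macroscopic equations.

The tools are classical. Eliminating the flux between the first two moment equations is the moment method for diffusion limits; see \cite{BGPS,DGP} and \cite[Section 5]{ES}. It amounts to using a perturbed test function in the sense of \cite{PSV}. The compactness step, the formula for the profile and the test functions $1$, $v$, $vv^T$ all appear in \cite{ZS}. Our contribution is the observation that using all degrees makes the first two components unnecessary, and that the third can be skipped. No result of \cite{ZS} is used in the proofs.

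Section \ref{SecKTE} recalls the model. Section \ref{SecScaling} describes the scalings and their limits and computes the moments of the limit profile. The theorems are stated and proved in Section \ref{SecRig} and discussed in Section \ref{SecDis}.

\section{A KTE modelling framework}\label{SecKTE}
Let $B$ be the closed unit ball and $S$ the unit sphere in $\R^n$, and put $X=\R^n\times B$. In the model of \cite{ZS}, the distribution $c=c(t,x,v)$ of cells on $X$ satisfies
\begin{align*}
\partial_t c+\nabla_x\cdot(vc)-a\nabla_v\cdot((v-v_*)c)=nq\overline{c}-c,\qquad v_*=\F\frac{\nabla_xQ}{1+|\nabla_xQ|}.
\end{align*}
Here $a>0$ is a constant, $Q(t,x)$ is the signal, $\F(x)$ is a matrix, and $\overline c$ is the marginal of $c$ on $\R^n$. The fibre distribution $q(x)$ is a probability measure on $S$, with moments
\begin{align*}
\E[q]=\int_S\theta\,dq(\theta),\qquad \D[q]=\int_S\theta\theta^T\,dq(\theta).
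\end{align*}
It is identified with the measure $dq(\theta)\,r^{n-1}dr$ on $B$, where $v=r\theta$. Thus the mean of a function $\psi(v)$ just after a turn at $x$ is
\begin{align*}
K\psi(x):=n\int_0^1\!\int_S\psi(r\theta)\,dq(x)(\theta)\,r^{n-1}dr.
\end{align*}

\section{Formal upscaling}\label{SecScaling}
In the macroscopic variables $\ve^\kappa t$ and $\ve x$, with $\kappa\in\{1,2\}$, the KTE reads
\begin{align}
\ve^\kappa\partial_tc^\ve+\ve\nabla_x\cdot(vc^\ve)-a\nabla_v\cdot((v-\ve w_\ve)c^\ve)=nq\overline{c^\ve}-c^\ve,\qquad w_\ve:=\frac{\F\nabla_xQ}{1+\ve|\nabla_xQ|},\label{KTE}
\end{align}
where $q$, $Q$ and $\F$ do not depend on $\ve$. The limit found in \cite{ZS} has the form
\begin{align}
c^0=\overline{c^0}\,q\,\xi_1(|v|),\qquad
\xi_1(r)=\frac na\,r^{\frac1a-n}\int_r^1s^{n-1-\frac1a}\,ds=
\begin{cases}\frac{n}{na-1}\big(r^{\frac1a-n}-1\big)&\text{if }a\ne\frac1n,\\[2pt] -\frac na\ln r&\text{if }a=\frac1n.\end{cases}\label{profile}
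\end{align}
With the abbreviation $\lambda_k:=\frac{n}{(n+k)(1+ak)}$, the equations for its density are
\begin{alignat}{2}
&(1+a)\partial_t\overline{c^0}=\lambda_2\nabla_x\nabla_x^T:\big(\D[q]\overline{c^0}\big)-a\nabla_x\cdot\big(\overline{c^0}\,\F\nabla_xQ\big)&\qquad&\text{if }\kappa=2\text{ and }\E[q]\equiv0,\label{PL}\\
&\partial_t\overline{c^0}+\lambda_1\nabla_x\cdot\big(\E[q]\overline{c^0}\big)=0&&\text{if }\kappa=1.\label{HL}
\end{alignat}
For a continuous function $g$ on $X$, denote its average against $q\xi_1$ by
\begin{align*}
\Pi g(x):=\int_0^1\!\int_Sg(x,r\theta)\,dq(x)(\theta)\,\xi_1(r)r^{n-1}dr.
\end{align*}
All we need to know about $\xi_1$ is its moments.

\begin{Proposition}[Moments of the profile]\label{PropMom}
If $p(v)$ is a monomial of degree $k\ge0$, then
\begin{align}
\Pi p=\frac{Kp}{1+ak}=\lambda_k\int_Sp\,dq.\label{Pip}
\end{align}
In particular, $\Pi1=1$, $\Pi v=\lambda_1\E[q]$ and $\Pi(vv^T)=\lambda_2\D[q]$.
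\end{Proposition}
\begin{proof}
Use $p(r\theta)=r^kp(\theta)$ and, by Tonelli's theorem,
\[
\int_0^1\xi_1(r)r^{k+n-1}dr=\frac na\int_0^1s^{n-1-\frac1a}\int_0^sr^{k-1+\frac1a}\,dr\,ds=\frac{n}{1+ak}\int_0^1s^{k+n-1}ds=\lambda_k.\qedhere
\]
\end{proof}
\noindent Since $\xi_1\ge0$ and $\Pi1=1$, we also have $|\Pi g|\le\sup|g|$.

\section{Rigorous limit procedures}\label{SecRig}
\subsection{Functional spaces}
Let $C_0(X)$ be the closure of $C_c(X)$ in the supremum norm. Its dual is the space $\M(X)$ of finite Radon measures, and $\M_+(X)$ is the cone of nonnegative ones. Weak-$*$ convergence refers to this duality, so weak-$*$ convergent sequences are bounded, as is also used in \cite{ZS}. We write $\Lw(\R^+;\M(X))$ for the space of weak-$*$ measurable, essentially bounded maps $\R^+\to\M(X)$. The same notation applies with $\R^n$ in place of $X$. We use two textbook facts.
\begin{itemize}
\item[(F1)] $\Lw(\R^+;\M(X))$ is the dual of the separable Banach space $L^1(\R^+;C_0(X))$ \cite[Section 8.18]{Edwards}. Hence bounded sequences in it have weak-$*$ convergent subsequences (Banach--Alaoglu). Limits of nonnegative sequences are nonnegative.
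\item[(F2)] The products $\varphi(x)p(v)$, with $\varphi\in C_c^1(\R^n)$ and $p$ a monomial, span an algebra that separates the points of $X$ and vanishes at none of them. This algebra is therefore dense in $C_0(X)$ (Stone--Weierstrass). By separability, countably many such products already span a dense subspace.
\end{itemize}
For $c^\ve\in\Lw(\R^+;\M(X))$, $c_0^\ve\in\M(X)$ and a function $\Phi(t,x,v)$, set
\begin{align*}
\av{\Phi}_\ve:=\int_0^\infty\!\int_X\Phi\,dc^\ve(t)\,dt,\qquad T_\ve(\Phi):=\int_X\Phi(0,\cdot)\,dc_0^\ve+\av{\partial_t\Phi}_\ve.
\end{align*}
This includes $\ve=0$. Throughout, $f$ denotes a test function
\begin{align*}
f(t,x)=\eta(t)\varphi(x),\qquad\eta\in C_c^1[0,\infty),\quad\varphi\in C_c^1(\R^n).
\end{align*}

\subsection{Main results and their proofs}
\begin{Assumptions}\label{Ass}~
\begin{enumerate}
\item Each $q(x)$ is a probability measure on $S$, and $x\mapsto\int_Sh\,dq(x)$ is continuous for every $h\in C(S)$.
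\item $Q$, $\nabla_xQ$ and $\F$ are continuous and bounded, and $\|\F(x)\|_2\le1$ for all $x$.
\end{enumerate}
\end{Assumptions}
\noindent Under these assumptions $K\psi$ and $\Pi g$ are continuous in $x$ whenever $\psi$ and $g$ are continuous. The following notions of solution are those of \cite[Definitions 4.3, 4.5 and 4.6]{ZS}.

\begin{Definition}[Weak solutions to the KTE]\label{DefKTE}
A weak solution to \eqref{KTE} with initial datum $c_0^\ve\in\M_+(X)$ is an element $c^\ve\in\Lw(\R^+;\M_+(X))$ such that $c^\ve(t)(X)=c_0^\ve(X)$ for a.e.\ $t$ and, for all $f$ and all $\psi\in C^1(B)$,
\begin{align}
-\ve^\kappa T_\ve(f\psi)-\av{\ve\psi\,v\cdot\nabla_xf-af\,(v-\ve w_\ve)\cdot\nabla_v\psi}_\ve=\av{f(K\psi-\psi)}_\ve.\label{weak}
\end{align}
\end{Definition}

\begin{Definition}[Weak solutions to the limit equations]\label{DefLim}
Let $\rho_0\in\M_+(\R^n)$ and $\rho\in\Lw(\R^+;\M_+(\R^n))$, and consider the relation
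\begin{align*}
\int_{\R^n}f(0,\cdot)\,d\rho_0+\int_0^\infty\!\int_{\R^n}(\partial_tf+Lf)\,d\rho(t)\,dt=0.
\end{align*}
We call $\rho$ a weak solution with initial datum $\rho_0$
\begin{itemize}
\item to \eqref{PL} if it holds with $Lf=\frac1{1+a}\big(\lambda_2\D[q]:\nabla_x\nabla_x^Tf+a\F\nabla_xQ\cdot\nabla_xf\big)$ for all $f$ with $\varphi\in C_c^2(\R^n)$;
\item to \eqref{HL} if it holds with $Lf=\lambda_1\E[q]\cdot\nabla_xf$ for all $f$.
\end{itemize}
\end{Definition}

\noindent Both theorems come from the next identity.

\begin{Proposition}[Weak moment equations]
Let $c^\ve$ be a weak solution to \eqref{KTE}. For every $f$ and every monomial $p(v)$ of degree $k\ge0$,
\begin{align}
(1+ak)\av{f(p-\Pi p)}_\ve=\ve^\kappa T_\ve(fp)+\ve\av{p\,v\cdot\nabla_xf+af\,w_\ve\cdot\nabla_vp}_\ve.\label{key}
\end{align}
\end{Proposition}
\begin{proof}
Take $\psi=p$ in \eqref{weak}, and use $v\cdot\nabla_vp=kp$ and $Kp=(1+ak)\Pi p$ from \eqref{Pip}.
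\end{proof}

\begin{Theorem}[Parabolic limit]\label{ThmP}
Let Assumptions \ref{Ass} hold, with $\kappa=2$ and $\E[q]\equiv0$. Let $0<\ve_m\to0$, and let $c^{\ve_m}$ be weak solutions to \eqref{KTE} whose initial data $c_0^{\ve_m}$ converge weak-$*$ to $c_0^0\in\M_+(X)$. Then a subsequence of $c^{\ve_m}$ converges weak-$*$ in $\Lw(\R^+;\M_+(X))$ to a limit $c^0$ of the form \eqref{profile}, and $\overline{c^0}$ is a weak solution to \eqref{PL} with initial datum $\overline{c_0^0}$.
\end{Theorem}

\begin{Remark}
In \cite{ZS}, $q$ is continuous in total variation, which implies our assumption. Ours also admits perfectly aligned fibres with a varying direction: $q(x)=\frac12(\delta_{\gamma(x)}+\delta_{-\gamma(x)})$ with $\gamma\in C(\R^n;S)$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{ThmP}]
\emph{Step 1: compactness.} The initial masses are bounded and mass is conserved. By (F1), $c^\ve$ converges weak-$*$ to some $c^0\ge0$ as $\ve\to0$ along a subsequence of $(\ve_m)$. Also, $w_\ve\to w_0=\F\nabla_xQ$ uniformly. Hence, for continuous $\Phi$ with compact support in $[0,\infty)\times X$,
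\begin{align}
\av{\Phi}_\ve\to\av{\Phi}_0,\qquad\av{\Phi w_\ve}_\ve\to\av{\Phi w_0}_0,\qquad T_\ve(\Phi)\to T_0(\Phi),\label{conv}
\end{align}
the last provided that $\partial_t\Phi$ is continuous too.

\smallskip\noindent
\emph{Step 2: the profile.} By \eqref{conv}, the right-hand side of \eqref{key} tends to zero, and so $\av{\eta\varphi(p-\Pi p)}_0=0$. As $\eta$ is arbitrary, each product $g=\varphi p$ satisfies
\begin{align}
\int_Xg\,dc^0(t)=\int_{\R^n}\Pi g\,d\overline{c^0}(t)\label{equil}
\end{align}
for a.e.\ $t$. Both sides are bounded linear functionals of $g\in C_0(X)$. By (F2), \eqref{equil} therefore holds for all $g\in C_0(X)$ and all $t$ outside a single null set. This is \eqref{profile}.

\smallskip\noindent
\emph{Step 3: the limit equation.} For $p=1$, identity \eqref{key} reads
\begin{align}
T_\ve(f)+\ve^{1-\kappa}\av{v\cdot\nabla_xf}_\ve=0.\label{mass}
\end{align}
Now let $\varphi\in C_c^2(\R^n)$. Apply \eqref{key} with $p=v_i$ and with $\partial_{x_i}f$ in place of $f$, and sum over $i$. Since $\kappa=2$ and $\Pi v=\lambda_1\E[q]=0$, division by $\ve$ gives
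\begin{align*}
(1+a)\,\ve^{-1}\av{v\cdot\nabla_xf}_\ve=\ve T_\ve(v\cdot\nabla_xf)+\av{vv^T:\nabla_x\nabla_x^Tf+aw_\ve\cdot\nabla_xf}_\ve.
\end{align*}
By \eqref{mass}, the left-hand side equals $-(1+a)T_\ve(f)$. Letting $\ve\to0$ with \eqref{conv}, we obtain
\begin{align*}
(1+a)T_0(f)+\av{vv^T:\nabla_x\nabla_x^Tf+a\F\nabla_xQ\cdot\nabla_xf}_0=0.
\end{align*}
By \eqref{equil}, we may replace $vv^T$ with $\Pi(vv^T)=\lambda_2\D[q]$. The result is the weak form of \eqref{PL}.
\end{proof}

\begin{Theorem}[Hyperbolic limit]\label{ThmH}
Let Assumptions \ref{Ass} hold, with $\kappa=1$ and no condition on $\E[q]$. Let $0<\ve_m\to0$, and let $c^{\ve_m}$ be weak solutions to \eqref{KTE} whose initial data converge weak-$*$ to $c_0^0\in\M_+(X)$. Then a subsequence converges weak-$*$ in $\Lw(\R^+;\M_+(X))$ to a limit $c^0$ of the form \eqref{profile}, and $\overline{c^0}$ is a weak solution to \eqref{HL} with initial datum $\overline{c_0^0}$.
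\end{Theorem}
\begin{proof}
Steps 1 and 2 and equation \eqref{mass} used neither $\kappa=2$ nor $\E[q]\equiv0$. For $\kappa=1$, the limit of \eqref{mass} is $T_0(f)+\av{v\cdot\nabla_xf}_0=0$. By \eqref{equil}, we may replace $v$ with $\Pi v=\lambda_1\E[q]$, which gives the weak form of \eqref{HL}.
\end{proof}

\section{Discussion and outlook}\label{SecDis}
Theorems \ref{ThmP} and \ref{ThmH} contain Theorems 4.9 and 4.11 of \cite{ZS} in full, including the explicit profile. The proof consists of the integral in Proposition \ref{PropMom}, the identity \eqref{key} and two textbook facts. The one identity supplies the profile, the moments that close the macroscopic equations, and those equations themselves.

The profile has a simple interpretation. A cell leaves a turn with a speed of density $ns^{n-1}$. Friction then multiplies this speed by $e^{-a\tau}$, where the time $\tau$ since the turn is exponentially distributed. The mean of $e^{-ak\tau}$ is the factor $1/(1+ak)$ in \eqref{Pip}. Working with these moments, we never have to deal separately with the point $v=0$, where $\xi_1$ may be singular and the characteristics of the friction accumulate.

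As in \cite{ZS}, convergence is obtained along subsequences. It holds for the whole sequence whenever the limit equation has only one weak solution with the given initial datum. The argument depends on the friction being linear and on the coefficients being prescribed. A nonlinear drag would destroy the eigenfunction property of the monomials, and coupling $q$ or $Q$ to the cells would call for stronger compactness.

\end{document}
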